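\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Generic Newton polygons]{Generic Newton polygons of quadratic \\ character sums on arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective variety of dimension $n$ in characteristic $p>2n$. We prove that the $L$-function of the quadratic character sum on $X$ attached to a general form of large even degree has Newton polygon equal to its Hodge polygon. No ordinarity or lifting hypothesis is imposed on $X$. Thus, however the cohomology of $X$ behaves $p$-adically, the new cohomology of a general double cover of $X$ with large branch divisor is ordinary.
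\end{abstract}
\maketitle

\section{Introduction}

The theorems of Ax \cite{Ax} and Mazur \cite{Ma} bound the $p$-divisibility of Frobenius eigenvalues from below in terms of Hodge numbers. Dwork's analytic formulas for these eigenvalues live on the locus where such a bound is attained. For instance, the formula of Adolphson and Sperber \cite{AS3} for the distinguished root of a generalized Calabi-Yau hypersurface holds on a Hasse domain, and a hypothesis on the monomials makes that domain nonempty. The first question about any family is therefore whether the Hodge bound is attained generically, and for which slopes.

Illusie \cite{Il} proved that it is attained for all slopes by complete intersections in projective space. For exponential sums on tori the question was raised in \cite{AS1} and studied by Wan \cite{Wa}. On a more general variety the cohomology of the base can be an obstruction. An additive character sum on a curve, for example, cannot attain the bound unless the curve is ordinary; see Kramer-Miller and Upton \cite{KU}.

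For multiplicative character sums, Adolphson and Sperber conjectured a Hodge-theoretic lower bound and proved it on projective space \cite[Conjecture~3.1, Theorem~4.7]{AS2}. Its sharpness has been studied mostly for covers of curves, by Raynaud \cite{Ra}, Bouw \cite{Bo}, Ozman and Pries \cite{OP}, and Blache \cite{Bl}, among others. In this article we show that for the quadratic character the base presents no obstruction, in any dimension. The variety and the prime are fixed, the variety is arbitrary, and the conclusion concerns all slopes.

Here are the precise statements. Let $X$ be a smooth, geometrically connected, closed subvariety of a projective space over ${\mathbb F}_q$, where $q$ is a power of an odd prime $p$. Let $n=\dim X\geq 1$, and let $g$ be a form of degree $2l$ which cuts out a smooth divisor $S\subset X$. Let $\chi_s$ be the quadratic character of ${\mathbb F}_{q^s}$, with $\chi_s(0)=0$, and put
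\begin{equation}
L(g,t)=\exp\bigg(\sum_{s=1}^\infty\ \sum_{x\in X({\mathbb F}_{q^s})}\chi_s(g(x))\,\frac{t^s}{s}\bigg).
\end{equation}
The Hodge numbers of this sum are
\begin{equation}\label{hodge}
h^i=\dim H^{n-i}\big(X,\Omega^i_X(\log S)\otimes\cO(-l)\big),\qquad 0\leq i\leq n.
\end{equation}
If $g$ has coefficients in an extension ${\mathbb F}_{q'}$, we form $L(g,t)$ over that field.

\begin{theorem}\label{main}
Suppose $p>2n$. For every sufficiently large $l$ there is a dense open subset $U_l$ of the space of forms of degree $2l$ with the following property. If $g\in U_l({\mathbb F}_{q'})$, then $L(g,t)^{(-1)^{n+1}}$ is a polynomial of degree $\sum_i h^i$, and exactly $h^i$ of its reciprocal roots satisfy ${\rm ord}_{q'}\,\rho=i$.
\end{theorem}

We deduce this from a statement suited to induction on the dimension. Let $X$ now be a smooth connected projective variety over an algebraically closed field of odd characteristic $p$. For $Z\subseteq X$, let $Z_g$ be the double cover $y^2=g$ of $Z$. A superscript $-$ denotes the part on which the involution acts by $-1$. Let $B^a=d\Omega^{a-1}$ be the sheaf of locally exact $a$-forms. Following \cite{BK}, we call a smooth proper variety $Y$ with an involution {\it minus-ordinary\/} if
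\begin{equation}
H^j(Y,B^a)^-=0\quad\text{for all $a$ and $j$.}
\end{equation}

\begin{theorem}\label{uniform}
Let $0\leq n\leq\dim X$ and $p>2n$. There is an integer $e_n$ with the following property. If $Z$ is a general $n$-dimensional complete intersection in $X$ whose equations all have degree $\geq e_n$, and $g$ is a general form of degree $2l$ with $l\geq e_n$, then $Z_g$ is minus-ordinary.
\end{theorem}

The case $Z=X$ is included. There is also a consequence for hypersurface sections. They need not be ordinary, but their failure to be so stays bounded while their Hodge numbers grow.

\begin{corollary}\label{sections}
Let $\dim X=n+1$ and $p>2n$, and let $Y_d$ be a general hypersurface section of degree $d\geq e_n$. Then $\dim H^j(Y_{2^sd},B^a)\leq\dim H^j(Y_d,B^a)$ for all $a$, $j$ and $s\geq0$.
\end{corollary}

{\it Example $1$.} For $n=1$ and $p$ odd, Theorem \ref{uniform} says that a double cover of any curve, branched at sufficiently many general points, has an ordinary Prym variety.

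{\it Example $2$.} Let $X$ be an abelian variety of dimension $n$ and degree $d$. By Riemann-Roch, for $l$ large,
\[ h^i=\frac{d\,l^n}{n!}\sum_{j=0}^i(-1)^{i-j}\binom{n+1}{i-j}(2j+1)^n. \]
If $X$ is a supersingular abelian threefold and $p\geq7$, then $H^3(X)$ has only the slope $3/2$. Nevertheless $L(g,t)$ has, for general $g$, the slopes $0,1,2,3$ with multiplicities in the ratio $1:23:23:1$.

{\it Remark.} We do not know whether the hypothesis $p>2n$ is necessary. It is used to reduce pole orders, in Lemma \ref{symbol}, and to list singularities. We do not treat characters of higher order, and we do not make the bound on $l$ explicit.

The idea of the proof is as follows. Deforming $gh^2$ to a general form lowers $\dim H^{n-a}(X_g,B^a)^-$, provided that a certain product of two classes $u$ and $v$ is nonzero on the divisor $h=0$. This is akin to Ogus's computation of the derivative of the Hasse invariant \cite{Og}. For curves the product is the one in Fay's degeneration formula \cite{Fa}, and it is nonzero because $u$ and $v$ are differential forms. In higher dimension it is a cup product, which could a priori vanish. We break up $h$ into many factors and specialize them, one at a time, to divisors on which $u$ or $v$ has a nonzero restriction. This moves $u$ and $v$ onto smaller and smaller subvarieties, until both become differential forms.

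The paper is organized as follows. Section 2 fixes notation and Section 3 contains a vanishing lemma. In Section 4 we produce the special divisors; the method of projecting the universal hypersurface onto the ambient variety is borrowed from Nori \cite{No}. In Section 5 we show that the product is nonzero. Section 6 contains the degenerations and the proof of Theorem \ref{uniform}. In Section 7 we deduce Theorem \ref{main} and Corollary \ref{sections}.

\section{Notation}

We work over an algebraically closed field $k$ of odd characteristic $p$, which we enlarge when convenient. In a smooth family, the relative sheaves $B^a$ are locally free on the Frobenius twist and commute with base change. Hence $\dim H^j(B^a)^-$ is upper semicontinuous in smooth proper families. With $Z^a$ the sheaf of closed forms and $C$ the Cartier operator, there are exact sequences
\begin{equation}\label{cartier}
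0\to Z^a\to\Omega^a\xrightarrow{d}B^{a+1}\to0,\qquad 0\to B^a\to Z^a\xrightarrow{C}\Omega^a\to0.
\end{equation}
For $Y$ smooth and proper of dimension $n$, they show that $H^*(Y,B^a)^-$ has Euler characteristic zero. If $a+b=n+1$, the pairing
\begin{equation}\label{duality}
B^a\times B^b\to\Omega^n/B^n\cong\Omega^n,\qquad(d\psi,\eta)\mapsto\psi\wedge\eta,
\end{equation}
makes $H^j(Y,B^a)$ dual to $H^{n-j}(Y,B^b)$ (Milne \cite[Lemma~1.7]{Mi}).

We also use the projective bundle and blow-up formulas \cite[Section~1]{Il}. Passing from $Y$ to a projective bundle over $Y$ adds to $H^j(Y,B^a)$ summands $H^{j-i}(Y,B^{a-i})$. Blowing up a smooth subvariety $Y'$ adds summands $H^{j-i}(Y',B^{a-i})$. These decompositions are defined by Chern classes, so they respect group actions.

Suppose that $K\to K''$ is a surjection of (logarithmic) de Rham complexes, for both of which the Cartier isomorphism holds. It is then surjective on cohomology sheaves. Hence the Cartier isomorphism holds for the kernel $K'$, and the sheaves of boundaries of $K'$, $K$, $K''$ form a short exact sequence. We use this without comment.

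Let $R=\sum D_i$ be a simple normal crossing divisor on a smooth variety $Y$, where $D_i$ is cut out by a form $z_i$. Put $\Omega^\bullet_{Y,R}=\Omega_Y^\bullet(\log R)(-R)$ and $B^a_{Y,R}=d\Omega^{a-1}_{Y,R}$. There is an exact sequence
\begin{equation}\label{pair}
0\to\Omega^a_{Y,R}\to\Omega^a_{Y,R-D_i}\to\Omega^a_{D_i,R-D_i}\to0,
\end{equation}
and a similar one for $B^a$. We denote the connecting maps by $\partial$. Suppose that an involution preserves each $D_i$, and that all intersections of one or more of the $D_i$ are minus-ordinary. Then every $u\in H^j(Y,B^a)^-$ has a unique {\it lift\/} $\tilde u\in H^j(Y,B^a_{Y,R})^-$.

Define the $\cO$-linear map
\[ j_i:\Omega^a_{Y,R}\to\Omega^{a-1}_{D_i,R-D_i}\otimes\cO(-\deg z_i),\qquad j_i(\omega)=\Res_{D_i}(\omega/z_i). \]
Up to sign, these maps commute with each other and with the connecting maps for the other divisors. Suppose that $Y$ is proper. Let $\epsilon,\epsilon'$ be cohomology classes of twists of $\Omega^\bullet_{Y,R}$ whose bidegrees add up to $(\dim Y,\dim Y)$. For a form $\gamma$ of the appropriate degree, put
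\[ [\epsilon,\epsilon']_Y(\gamma)=\int_Y\frac{\gamma\cdot\epsilon\cup\epsilon'}{\prod z_i}, \]
where $\int_Y$ is the trace map of Serre duality. This makes sense because the product of the two forms vanishes along $R$. The compatibility of trace and residue gives
\begin{equation}\label{adjoint}
[\partial\epsilon,\epsilon']_Y=\pm[\epsilon,j_i\epsilon']_{D_i}.
\end{equation}

\section{Vanishing in low degrees}

We write $Y^\circ$ for the smooth locus of $Y$. We call $Z_g$ {\it mild\/} if it has at most four singular points, each of type $A_1$, $A_2$ or $A_3$.

\begin{lemma}\label{vanish}
There is an integer $e_*$, depending only on $X$, with the following property. Let $Z\subseteq X$ be a complete intersection of dimension $m<p$ with equations of degree $\geq e_*$, let $l\geq e_*$, and suppose that $Z_g$ has finite singular locus. Then
\[ H^j(Z_g^\circ,\Omega^i)^-=H^j(Z_g^\circ,B^i)^-=0\quad\text{for $i\geq1$ and $i+j\leq m-2$.} \]
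If $Z_g$ is mild, this also holds for $i+j=m-1$.
\end{lemma}

\begin{proof}
The assertion for $B^i$ follows from the one for $\Omega^i$, by \eqref{cartier} and descending induction on $i$.

The variety $Z_g$ is a complete intersection in the total space ${\mathbb L}$ of $\cO_X(l)$, and its normal bundle $N$ is a sum of positive powers of $\cO(1)$. On $Z_g^\circ$ there is a resolution
\[ 0\to\cE_i\to\cdots\to\cE_0\to\Omega^i\to0,\qquad\cE_s={\rm Sym}^sN^\vee\otimes\Omega^{i-s}_{\mathbb L}|_{Z_g}. \]
The minus part of the direct image of $\cE_s$ on $Z$ is filtered by sheaves $\Omega_X^h(-e')|_Z$ with $e'\geq l$. By Serre duality and Serre vanishing on $X$, and the Koszul resolution of $\cO_Z$, we have $H^t(Z_g,\cE_s)^-=0$ for $t<m$. Removing the finite singular set $\Sigma$ does not change this group for $t\leq m-2$. This proves the first assertion.

Let $i+j=m-1$. It remains to show that $H^{m-1}(Z_g^\circ,\cE_i)^-$ injects into $H^{m-1}(Z_g^\circ,\cE_{i-1})^-$. The first group is the kernel of $H^m_\Sigma(\cE_i)^-\to H^m(Z_g,\cE_i)^-$. Consider an element of it which dies in $H^m_\Sigma(\cE_{i-1})$. By local duality it is a linear form on the minus part of
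\[ {\rm coker}(\cE_{i-1}^\vee\to\cE_i^\vee)\otimes\omega_{Z_g}={\rm Sym}^i\big({\rm coker}(T_{\mathbb L}\to N)\big)\otimes\omega_{Z_g} \]
which vanishes on the global sections of $\cE_i^\vee\otimes\omega_{Z_g}$. In the mild case this module is killed by the cube of the ideal of $\Sigma$. The minus part of the direct image of $\cE_i^\vee\otimes\omega_{Z_g}$ is a sum of sheaves $\omega_X(e')|_Z$ with $e'\geq l$. For $e_*$ large their sections separate $2$-jets at any four points, so the linear form is zero.
\end{proof}

For smooth $Z_g$ the proof also applies to $i=0$. Duality and the vanishing of the Euler characteristic then give the following.

\begin{corollary}\label{defect}
Suppose in addition that $Z_g$ is smooth of dimension $n$, and let $a+b=n+1$. Then $H^j(Z_g,\Omega^i)^-=0$ unless $i+j=n$, and $H^j(Z_g,B^a)^-=0$ unless $j=n-a$ or $j=n-a+1$. The three spaces
\[ H^{n-a}(Z_g,B^a)^-,\qquad H^{n-a+1}(Z_g,B^a)^-,\qquad H^{n-b}(Z_g,B^b)^- \]
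have the same dimension.
\end{corollary}

\section{Restriction to hypersurface sections}

Fix $n\geq1$ with $2n<p$, a form $g$ of degree $2l$ with $l\geq e_*$, and an integer $e\geq\max\{e_*,np,2n+11\}$. Let $P$ be the projective space of forms of degree $e$. These forms separate $3$-jets at any three points and $1$-jets at any $n+2$ points.

Let $V$ be an integral complete intersection in $X$ of dimension $m\leq n$, with equations of degree $\geq e_*$. We call $V$ {\it admissible\/} if it is smooth and transverse to $S=\{g=0\}$, except possibly at one point. That point must be either a node of $V$ off $S$, or a smooth point of $V$ which is a node of $V\cap S$. In particular, $V_g$ is mild.

\begin{lemma}\label{sing}
Let $V$ be admissible with $m\geq2$. Let $Z$ be the geometric fibre of the universal section of $V$ over a point of $P$ of codimension $c\leq n$. Then $\dim Z=m-1$ and $Z_g$ has finite singular locus. If $c=1$, then $Z$ is admissible. If $c=2$ and $m\geq3$, then $Z_g$ is mild.
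\end{lemma}

\begin{proof}
This is a count of constants. Each point at which $Z$ is singular or not transverse to $S$ imposes one condition, which gives the first assertion. The sections with such a point form the dual varieties of $V$ and of $V\cap S$, together with the hyperplane of sections through the exceptional point of $V$. The general member of each has a single such point, of one of the two permitted types, and is integral by Bertini's theorem.

In codimension two (where $p\geq 7$) the further possibilities are: two points of the permitted types; an $A_2$ point of $Z$ off $S$; an $A_2$ point of $Z\cap S$ at which $Z$ is smooth; and a node of $Z$ on $S$ which is also a node of $Z\cap S$. Over the last of these, $Z_g$ has an $A_3$ point.
\end{proof}

Let $V$ be admissible and let $1\leq a\leq m-1$. Let $\cZ\subset V_g^\circ\times P$ be the universal divisor and $z$ its equation. Let $\cZ^\circ\subseteq\cZ$ be the locus where it is smooth over $P$, with projections $\rho:\cZ^\circ\to V_g^\circ$ and $\pi:\cZ^\circ\to P$. Differential forms on $\cZ^\circ$ are relative to $P$. For a prime divisor $\cP\subset P$, let $\cZ^\circ_\cP$ be the base change of $\cZ^\circ$ to the local ring of $\cP$. We call $\cP$ a {\it pole\/} of $u\in H^{m-a}(V_g^\circ,B^a)^-$ if $u$ has nonzero image in $H^{m-a}(\cZ_\cP^\circ,B^a)$.

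\begin{proposition}\label{pole}
Suppose that $Z_g$ is minus-ordinary for a general section $Z$ of $V$. Then every nonzero $u\in H^{m-a}(V_g^\circ,B^a)^-$ has a pole.
\end{proposition}

We need two lemmas. Let $F$ be the function field of $V_g$. Choose a $p$-basis $x_1,\dots,x_m$ of $F$ consisting of ratios $\ell_i/\ell_0$ of linear forms, and put $\nu=\bigwedge\dlog x_i$. Let $E$ be the vector space of forms of degree $e$, mapped to $F$ by dividing by $\ell_0^e$. Then $z$ and its partial derivatives $\partial_jz$ are linear forms on $E\otimes_kF$.

\begin{lemma}\label{symbol}
Let $A$ be a homogeneous polynomial of degree $i$ on $E\otimes_kF$, where $1\leq i<p/2$. Suppose that at the generic point of $\cZ$ the form $A\nu/z^i$ is the sum of an exact form and a regular form. Then $A$ lies in the ideal $(z,\partial_1z,\dots,\partial_mz)$.
\end{lemma}

\begin{proof}
Let $\varphi\mapsto[\varphi]_0$ be the $F^p$-linear projection onto the coefficient of $1$ in the basis $x^\alpha$, $0\leq\alpha_j<p$. It kills the coefficients of exact forms. Hence $[Az^{p-i}]_0$ is divisible by $z^p$. It has degree $p$, so it is a scalar multiple of $z^p$, and its full polarization vanishes. If $\hat A$ is the polarization of $A$, we obtain
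\begin{equation}\label{polar}
\bigg[\sum_{|Q|=i}\hat A(h_Q)\prod_{j\notin Q}h_j\bigg]_0=0\quad\text{for all $h_1,\dots,h_p\in E\otimes_kF^p$,}
\end{equation}
where $Q$ runs over subsets of $\{1,\dots,p\}$.

Let $E_0$ be the kernel of $E\otimes F^p\to F$. Since $e\geq np$, we may choose $h_\alpha\in E$ mapping to $x^\alpha$. Put $e_\alpha=x^{-\alpha}h_\alpha\in E\otimes F$, indexed by $\alpha\in{\mathbb F}_p^m$. Then $z(e_\alpha)=1$ and $x_j\partial_jz(e_\alpha)=\alpha_j$. So the common kernel of $z$ and the $\partial_jz$ is spanned by $E_0$ and the vectors
\[ \Box=e_{\alpha+\beta+\gamma}-e_{\alpha+\beta}-e_{\alpha+\gamma}+e_\alpha. \]
We must show that $\hat A(h_1,\dots,h_{i-\mu},\Box_1,\dots,\Box_\mu)=0$ when the $h_j$ lie in $E_0$.

Use these $h_j$ as the first arguments in \eqref{polar}; only sets $Q$ containing their indices contribute. For each $\Box$ use two further arguments, with exponents
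\[ \alpha+s\beta+t\gamma\quad\text{and}\quad\alpha+(1-s)\beta+(1-t)\gamma,\qquad s,t\in\{0,1\}. \]
The sum of these two exponents does not depend on $(s,t)$. Since $p>2i$, at least one argument remains, and we can use it to give the total exponent any value $\sigma\in{\mathbb F}_p^m$. After division by an element of $F^p$, the expression in brackets is $x^\sigma$ times a sum of values of $\hat A$ on the $h_j$ and the vectors $e_\bullet$.

Now sum over each pair $(s,t)$ with the sign $(-1)^{s+t}$. A set $Q$ which misses one of the $\mu$ pairs of arguments contributes zero. Every other $Q$ contains exactly one member of each pair, and either member produces $\Box$. Thus
\[ \big[2^\mu x^\sigma\hat A(h_1,\dots,h_{i-\mu},\Box_1,\dots,\Box_\mu)\big]_0=0 \]
for every $\sigma$, which proves the lemma.
\end{proof}

From now on, sheaves on $V_g^\circ$ are pushed forward to $V$ before we take minus parts.

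\begin{lemma}\label{nori}
We have $(\rho_*B^a)^-=(B^a_{V_g^\circ})^-$, and $(R^i\rho_*B^a)^-=0$ for $0<i<m-a$.
\end{lemma}

\begin{proof}
Write $Y=V_g^\circ$. The divisor $\cZ$ is a projective bundle over $Y$, and the partial derivatives of $z$ form a regular sequence in its homogeneous coordinate ring. Off the ramification divisor they are independent linear forms. On it we have coordinates $x_1,\dots,x_{m-1},y$ with $s=y^2$, and they are the $\partial z/\partial x_j$ and $2y\,\partial z/\partial s$. Hence $\cZ-\cZ^\circ$ has codimension $m$ in $\cZ$, and $R^i\rho_*\pi^*\cO_P(t)=0$ for $0<i<m-1$ and all $t$.

Wedge product with $dz$ gives a resolution on $\cZ^\circ$
\[ 0\to\Omega^j\to\Omega_Y^{j+1}(\cZ)|_\cZ\to\Omega_Y^{j+2}(2\cZ)|_\cZ\to\cdots\to\Omega_Y^m((m-j)\cZ)|_\cZ\to0. \]
Its direct image is a piece of the Koszul complex of our regular sequence. So for $j\geq1$, $i+j\leq m-2$ and $t\geq0$, the sheaf $R^i\rho_*(\Omega^j\otimes\pi^*\cO_P(-t))$ is $\Omega_Y^j$ if $i=t=0$, and is zero otherwise. The Frobenius direct image of $\cO_P$ is the sum of $\cO_P$ and negative line bundles. By the Cartier isomorphism, the cohomology sheaves ${\mathcal H}^j$ of $\Omega^\bullet$ therefore satisfy $\rho_*{\mathcal H}^j={\mathcal H}^j_Y$ and $R^i\rho_*{\mathcal H}^j=0$ for $i>0$, in the same range.

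Apply $R\rho_*$ to the sequence
\[ 0\to B^a[-a]\to\Omega^{\geq a}\to\Omega^{\geq a}/B^a[-a]\to0. \]
The last complex has cohomology sheaves ${\mathcal H}^j$, $j\geq a$. Thus in degrees $\leq m-2$ the direct images of the last two terms agree with the corresponding complexes on $Y$. This proves the lemma for $i<m-1-a$. It also embeds $R^{m-1-a}\rho_*B^a$ in the kernel of
\begin{equation}\label{top}
R^{m-1}\rho_*\Omega^{\geq a}\to\rho_*(\Omega^{m-1}/B^{m-1}).
\end{equation}
It suffices to show that the minus part of this kernel comes from $B_Y^{m-1}$, since the image of $B_Y^{m-1}$ is zero when $a<m-1$.

Put $r=m-a$, so that $2r<p$. We say that a form has {\it order\/} $\leq i$ if it can be written $A/z^i$, with $A$ a homogeneous polynomial of degree $i$ on $E$ whose coefficients are forms on $Y$. By the pole order resolution \cite[II.3.13]{De}, which is valid for orders less than $p$, the source of \eqref{top} consists of the $m$-forms $\omega$ of order $\leq r$, modulo $\Omega^m_Y$ and modulo differentials of forms of order $\leq r-1$. Let $\omega$ be anti-invariant and in the kernel of \eqref{top}. Applying Lemma \ref{symbol} $r$ times, we get
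\begin{equation}\label{reduce}
\omega=d\eta+\dlog z\wedge\eta_0+\omega_0,
\end{equation}
where $\eta$ has order $\leq r-1$ and $\eta_0,\omega_0$ are rational forms on $Y$. For the form $\dlog z\wedge\eta_0$, equation \eqref{polar} says that $dh\wedge\eta_0$ is exact for all $h\in F$. Hence $h\,d\eta_0$ is always exact, and $d\eta_0=0$. Moreover $C\eta_0$ restricts to zero on a general section, so it is zero. Thus $\eta_0$ is generically exact.

Off the ramification divisor, $z$ and its partial derivatives are part of a basis of linear forms. So all coefficients in \eqref{reduce} can be taken regular on $Y$, and we are done, because $\Omega_Y^{m-1}/B_Y^{m-1}$ is torsion-free.

On the ramification divisor the same is true of $z$, the $\partial z/\partial x_j$ and $\partial z/\partial s$. Each of the $r$ steps then divides by at most $y^2$. So $\eta,\eta_0,\omega_0$ can be taken anti-invariant, with coefficients in $y^{1-2r}\Omega^\bullet_Y(\log y)$. Let ${\mathcal L}$ be the Lie derivative along $y\,\partial/\partial y$, and put
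\[ \Pi=({\mathcal L}+1)({\mathcal L}+3)\cdots({\mathcal L}+2r-1). \]
The operator $\Pi$ removes these poles along $y=0$, and it raises the order by at most $r$. By Cartan's formula, $\Pi=c+d\mathfrak h+\mathfrak hd$, where $c\neq0$ is a constant and $\mathfrak h$ preserves both regularity and the above bound on poles along $y=0$.

The form $\Pi\eta_0=c\eta_0+d\mathfrak h\eta_0$ is regular and generically exact, hence locally exact. So $\eta_0$ has a primitive with the same bound on poles, and the middle term of \eqref{reduce} can be absorbed into $d\eta$, with $\eta$ now of order $\leq r$. Applying $\Pi$ gives
\[ c\,\omega=d(\Pi\eta-\mathfrak h\omega)+\Pi\omega_0. \]
Thus $\omega\equiv d\eta'$ modulo $\Omega_Y^m$, where $\eta'=A/z^i$ has regular coefficients and $i\leq2r$.

If $i\geq r$, then $dz\wedge A\equiv0\pmod z$, so $A\equiv dz\wedge A'\pmod z$ by Koszul exactness. If also $i\geq2$, we can lower $i$ by adding an exact form to $\eta'$. For $r\geq2$ we reach order $r-1$, and the class of $\omega$ is zero. For $r=1$ we reach $\omega\equiv-\dlog z\wedge dA'$ with $A'\in\Omega_Y^{m-2}$, and the class of $\omega$ comes from $B_Y^{m-1}$.
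\end{proof}

\begin{proof}[Proof of Proposition $\ref{pole}$]
Let ${\mathcal R}=(R\pi_*B^a)^-$. By Lemma \ref{nori} and the Leray spectral sequence for $\rho$, the image of $u$ in $H^{m-a}(\cZ^\circ,B^a)^-=H^{m-a}(P,{\mathcal R})$ is nonzero. Let $t\in P$ have codimension $c\geq2$. By Lemmas \ref{vanish} and \ref{sing}, the derived fibre of ${\mathcal R}$ at $t$ has no cohomology in degrees $\leq m-a-c$. Hence the local cohomology $H^i_t({\mathcal R})$ vanishes for $i\leq m-a$. The generic stalk of ${\mathcal R}$ is zero by hypothesis. The filtration by codimension of support therefore embeds $H^{m-a}(P,{\mathcal R})$ in $\bigoplus_\cP H^{m-a}(\cZ^\circ_\cP,B^a)^-$.
\end{proof}

A class $u$ has only finitely many poles, and the fibres of $\cZ^\circ$ depend only on the restriction of $z$ to $V$. So each pole is a cone whose vertex contains all forms of degree $e$ that vanish on $V$.

\section{Nonvanishing of the product}

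We keep $n,g,e,P$ as in Section 4. Let $W\subseteq X$ be a smooth complete intersection of dimension $n$, transverse to $S$, with equations of degree $\geq e_*$. We assume:
\begin{equation}\label{hyp}
\text{$Z_g$ is minus-ordinary if $Z$ is cut from $W$ by $c\geq1$ general members of $P$.}
\end{equation}
Let $I=\{1,\dots,r\}$ with $r\geq e^n\deg W$. Given $z_i\in P$ for $i\in I$, let $D_i\subset W_g$ be the divisor of $z_i$. Put $D_J=\bigcap_{i\in J}D_i$ and $R_J=\sum_{i\notin J}D_i$.

Fix $a,b\geq1$ with $a+b=n+1$. Let $J,J'\subseteq T\subseteq I$ with $|T|=|J|+|J'|+1$. Consider classes
\begin{equation}\label{classes}
u\in H^{n-|J|-a}(D_J^\circ,B^a)^-,\qquad v\in H^{n-|J'|-b}(D_{J'}^\circ,B^b)^-,
\end{equation}
together with lifts $\tilde u,\tilde v$ relative to $R_J,R_{J'}$. The lifts need only be defined on the open sets where these divisors have simple normal crossings. When those sets contain $D_T$, put
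\[ \langle u,v\rangle_T=[j_T\tilde u,j_T\tilde v]_{D_T}. \]
Here $j_T$ is the composite of the $j_i$ for $i\in T-J$, respectively $i\in T-J'$. This is a linear function of a form $\gamma$ of degree $(r+1)e$.

\begin{proposition}\label{product}
Let the $z_i$ be independent generic points of $P$, and let $J=J'=\emptyset$. If $u$ and $v$ are nonzero and defined over $k$, then $\langle u,v\rangle_{\{1\}}\neq0$.
\end{proposition}

We first describe the positions to which the $z_i$ will be specialized. Let $k_J$ be the algebraic closure of the field generated over $k$ by the $z_i$, $i\in J$. An ordered subset $J\subseteq I$ is a {\it chain\/} if each $z_i$, $i\in J$, is a generic point of a prime divisor of $P$ over $k_Q$, where $Q$ is the set of predecessors of $i$, and this divisor is a cone whose vertex contains the $z_j$, $j\in Q$. By Lemma \ref{sing}, for $|J|<n$ the variety $D_J$ is then the double cover of an admissible variety.

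A {\it configuration\/} consists of $z_i,J,J',T$ and nonzero classes \eqref{classes} with lifts, subject to the following conditions.
\begin{itemize}
\item[(i)] The sets $J$ and $J'$ are chains with common initial segment $C=J\cap J'$. The fields $k_J$ and $k_{J'}$ are algebraically independent over $k_C$. If $J-C$ and $J'-C$ are both nonempty, they begin with different prime divisors.
\item[(ii)] The remaining $z_i$ are independent generic points over $k_{J\cup J'}$. We call their indices {\it free}.
\item[(iii)] The classes $u,v$ are defined over $k_J,k_{J'}$. When the free divisors are omitted, the lifts are defined over $k_{J\cup J'}$.
\end{itemize}

\begin{lemma}\label{strata}
Assume {\rm(i)} and {\rm(ii)}. If $Q\supseteq C$ is contained neither in $J$ nor in $J'$, then $D_Q$ is smooth of the expected dimension and minus-ordinary.
\end{lemma}

\begin{proof}
By \eqref{hyp} it suffices to show that the $z_i$, $i\in Q$, span a generic subspace of $P$. The line through independent generic points of two prime divisors is a generic line, unless the two divisors are the same hyperplane. The line is also generic if one of the two points is generic in $P$. So if $Q$ contains a free index, we can replace the other $z_i$ by generic points, from the last to the first, without changing the span.

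Otherwise, consider the last element of $Q$ in $J-C$ and the last in $J'-C$. Suppose that their prime divisors are the same hyperplane $H$. By independence, $H$ is defined over $k_C$. By the cone condition it contains the first points of $J-C$ and of $J'-C$, so it is the prime divisor of both. This contradicts (i). The two points therefore span a generic line over the field of their predecessors, and we are in the previous case.
\end{proof}

The set $T$ always contains a free index. So $D_T$ is smooth, all the divisors have simple normal crossings along it, and $\langle u,v\rangle_T$ is defined. The lemma also shows that lifts relative to free divisors exist and are unique.

Now let $i\notin T$ be free. We let $z_i$ specialize to the generic point of a prime divisor $\cP$, working over the algebraic closure of the field generated by the other $z_j$. Let $O$ be the local ring of $\cP$ and $s$ a uniformizer.

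\begin{lemma}\label{limit}
Suppose that $u$ has cohomological degree $q\geq1$, that $\cP$ is defined over $k_J$, and that the $D_Q$ with $Q\supsetneq J\cup\{i\}$ remain smooth and minus-ordinary at $s=0$.

{\bf(a)} If $\cP$ is not a pole of $u$, then $\tilde u$ extends over $O$ and reduces to a lift of $u$.

{\bf(b)} If $\cP$ is a pole of $u$, then for some $\alpha\geq1$ the class $s^\alpha\tilde u$ extends over $O$ and reduces to $\partial\tilde u_1$. Here $\tilde u_1$ lifts a nonzero class $u_1\in H^{q-1}(D^\circ_{J\cup\{i\}},B^a)^-$, which is defined over $k_{J\cup\{i\}}$.
\end{lemma}

\begin{proof}
Let $u^\flat$ be a \v Cech cocycle for the lift of $u$ with $D_i$ omitted. It does not depend on $z_i$. By hypothesis, the other divisors do not affect the minus part of the cohomology of $B^a$ on $\cZ^\circ_\cP$. So the restriction of $u^\flat$ to $D_i$ has the same annihilator $(s^\alpha)$ as the restriction of $u$. The exponent $\alpha$ is finite by Lemma \ref{strata}, and is positive exactly when $\cP$ is a pole.

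Write $s^\alpha u^\flat|_{D_i}=\delta c$, and lift the cochain $c$ to a cochain $\tilde c$ by \eqref{pair}. The cocycle $s^\alpha u^\flat-\delta\tilde c$ extends $s^\alpha\tilde u$ over $O$. This proves (a). If $\alpha\geq1$, then $-c$ reduces to a cocycle $\tilde u_1$, and our extension reduces to $\partial\tilde u_1$. The Bockstein map for $s$ sends $u_1$ to $-s^{\alpha-1}u|_{D_i}\neq0$.

This map is injective. Indeed, $H^{q-1}(\cZ^\circ_\cP,B^a)^-$ is a torsion module, and it is torsion-free by Lemma \ref{vanish} applied to the special fibre. Hence $u_1$ is determined by $u$ and $s$. We may take $s$ to be defined over $k_J$, and then $u_1$ is defined over $k_{J\cup\{i\}}$.
\end{proof}

The construction can be made first with the other free divisors omitted, so it preserves condition (iii).

\begin{proof}[Proof of Proposition $\ref{product}$]
Call a configuration {\it null\/} if $\langle u,v\rangle_T=0$, and suppose that the initial one is null. As long as one of the two classes has positive cohomological degree, we construct a null configuration in which the sum of the two degrees is smaller. By symmetry, we denote by $u$ the class that we move. Choose a pole $\cP$ of $u$ over $k_J$, by Proposition \ref{pole}, and specialize $z_i$ to $\cP$ for a free index $i\notin T$. In each of the following cases the specialized points satisfy (i) and (ii), so Lemma \ref{strata} supplies the hypothesis of Lemma \ref{limit}.

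{\it Case $1$: $J=J'$, and $\cP$ is not a pole of $v$.} This includes the case where $v$ has degree $0$: then $v$ is a form of top degree and is its own lift. The class $\tilde v$ extends over $O$. Reducing $s^\alpha\langle u,v\rangle_T=0$ modulo $s$ and using \eqref{adjoint}, we get
\begin{equation}\label{step}
\langle u_1,v\rangle_{T\cup\{i\}}=0.
\end{equation}

{\it Case $2$: $J\neq J'$.} If one of the classes lies on $D_C$ and has positive degree, we choose that class as $u$. This can only happen immediately after Case 1. The divisor used there was not a pole of the present $u$, so it differs from $\cP$, as (i) requires. With this rule, either $v$ has degree $0$ or $J'\neq C$. In the second case all $D_Q$ with $Q\supsetneq J'$ remain minus-ordinary. In both cases $\tilde v$ extends over $O$, and we again get \eqref{step}.

{\it Case $3$: $J=J'$, and $\cP$ is a pole of both classes.} Put $H=D_{T\cup\{i\}}$ and $R=R_{T\cup\{i\}}$. Let $\epsilon=j_{T\cup\{i\}}\tilde u_1$ and $\epsilon'=j_{T\cup\{i\}}\tilde v_1$. Reduction modulo $s$ now gives
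\[ 0=[\partial\epsilon,\partial\epsilon']_{D_T}=\pm[j_i\partial\epsilon,\epsilon']_H. \]
Up to sign, $j_i\partial$ is contraction with the extension class $\kappa$ of
\[ 0\to T_H(-\log R)\to T_{D_T}(-\log R)|_H\to\cO_H(e)\to0. \]
Choose another free index $i'\notin T$, and replace $z_{i'}$ by $z_{i'}+\lambda z_i$, with $\lambda$ an indeterminate. This point is still generic, so the identity persists. The classes $\epsilon,\epsilon'$ do not change, because they depend only on the restrictions of the forms to $D_{J\cup\{i\}}$.

The class $\kappa$ is the coboundary of local vector fields $\xi$ along $H$, tangent to $R$, with $\xi(z_i)=1$. Choose local vector fields $\zeta$ on $H$, tangent to $R-D_{i'}$, with $\zeta(z_{i'})=1$ along $D_{i'}$. The substitution replaces $\xi$ by $\xi-\lambda\zeta$, and hence $\kappa$ by $\kappa-\lambda\,\delta\zeta$. Therefore $[\iota_{\delta\zeta}\epsilon,\epsilon']_H=0$.

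The integrand here is the coboundary of the cochain obtained by writing $\zeta$ in place of $\delta\zeta$. That cochain has a simple pole along $D_{i'}$. Modulo $z_{i'}$ we have $\epsilon\equiv dz_{i'}\wedge j_{i'}\epsilon$, and likewise for $\epsilon'$. So its residue is, up to sign, the integrand of $[j_{i'}\epsilon,j_{i'}\epsilon']_{H\cap D_{i'}}$. We conclude that
\[ \langle u_1,v_1\rangle_{T\cup\{i,i'\}}=0. \]

The process ends with a null configuration in which $u$ and $v$ are nonzero forms of top degree on $D_J^\circ$ and $D_{J'}^\circ$. Then $|J|=n-a$, $|J'|=n-b$ and $|T|=n$. The set $D_T$ consists of two points over each of $e^n\deg W$ points of $W$. Since $u$ and $v$ are both anti-invariant, conjugate points contribute equally, and
\[ \langle u,v\rangle_T(\gamma)=2\sum_x c_x\,\gamma(x)\,u(x)\,v(x),\qquad c_x\neq0, \]
where $x$ runs over one point from each pair.

The quotient of $D_J$ by the involution is integral, so the zero locus of $u$ has dimension at most $a-1$. It is defined over $k_J$. Cut it successively by the $a$ forms $z_i$, $i\in T-J$, ending with a free one. A generic point of a prime divisor of $P$ does not vanish on a given subvariety of positive dimension, since that is a condition of codimension at least two. So the result is empty, and $u(x)\neq0$ for all $x$. The same holds for $v$. As $r\geq e^n\deg W$, we can choose $\gamma$ to vanish at all but one of the points $x$. So the configuration is not null, a contradiction.
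\end{proof}

\section{Proof of Theorem \ref{uniform}}

We use a variant of Illusie's criterion \cite[Proposition~1.10]{Il}. Let $\cY$ be projective over $\Delta={\rm Spec}\,k[t]_{(t)}$, with a divisor $G$. Suppose that \'etale locally along the special fibre $Y_0$, it is the product of an affine space and one of the models
\[ x_1\cdots x_s=t\quad(G=\emptyset),\qquad x_1\cdots x_s=tx_0\quad(G=\{x_0=0\}). \]
Suppose that $Y_0=\bigcup D_i$ with each $D_i$ smooth, and that an involution of $\cY$ over $\Delta$ preserves $G$ and each $D_i$. The {\it lower strata\/} are the $D_J$ with $|J|\geq2$ and the $D_J\cap G$ with $|J|\geq1$. Let $\Omega^\bullet_{\log}$ be the relative de Rham complex with logarithmic poles along $Y_0+G$, and put $B^a_{\log}=d\Omega_{\log}^{a-1}$.

\begin{lemma}\label{degen}
The sheaves $B^a_{\log}$ are flat over $\Delta$ and commute with base change. If the lower strata are minus-ordinary, then, with $Y_\eta$ the generic fibre,
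\[ H^j(Y_0,B^a_{\log})^-\cong\bigoplus_iH^j(D_i,B^a)^-,\qquad H^j(Y_\eta,B^a_{\log})^-\cong H^j(Y_\eta,B^a)^-. \]
In particular $\dim H^j(Y_\eta,B^a)^-\leq\sum_i\dim H^j(D_i,B^a)^-$. If the $D_i$ are also minus-ordinary, then $H^*\big(\cY,d(\Omega^{a-1}_{\log}(-G))\big)^-=0$.
\end{lemma}

\begin{proof}
The family is log smooth of Cartier type, so the Cartier isomorphism holds \cite[Theorem~4.12]{Ka}. This gives the first assertion.

The complex $\Omega^\bullet_{\log}|_{Y_0}$ has a Mayer-Vietoris resolution by the $\Omega^\bullet_{\log}|_{D_J}$. Each of these is filtered by shifts of the de Rham complex of $D_J$ with logarithmic poles along $G$ and the other $D_i$. For $|J|=1$ it is equal to that complex. Such a logarithmic complex is in turn filtered by $\Omega^\bullet_{D_J}$ and, through residues, by shifts of the de Rham complexes of smaller strata. All these sequences remain exact on boundaries, which gives the first isomorphism. The second follows from the residue filtration along $G$, whose strata are smooth over $\Delta$ with special fibres $D_J\cap G$. Finally, $\Omega^\bullet_{\log}|_G$ is built in the same way from the strata of $G$. This gives the last assertion.
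\end{proof}

We prove Theorem \ref{uniform} by induction on $n$. The case $n=0$ is trivial. Let $n\geq1$, and choose $e$ as in Section 4 with $e\geq e_0,\dots,e_{n-1}$. Let $W$ be a generic complete intersection of dimension $n$ in $X$ with equations of degree $\geq e$, and enlarge $k$ so that $W$ is defined over it. For $l\geq e$ and general $g$, put
\[ \delta^a(l)=\dim H^{n-a}(W_g,B^a)^-=\dim H^{n-a+1}(W_g,B^a)^-. \]
By induction, cutting $W_g$ by one or more general forms of given degrees $\geq e$ yields a minus-ordinary variety. In particular \eqref{hyp} holds. Fix $r\geq e^n\deg W$.

\begin{lemma}\label{smooth}
Let $a+b=n+1$, and let $u\in H^{n-a}(W_g,B^a)^-$ and $v\in H^{n-b}(W_g,B^b)^-$ be nonzero. Let $H\subset W_g$ be cut out by a general form $h$ of degree $re$, and take the lifts relative to $H$. Then $[j\tilde u,j\tilde v]_H\neq0$.
\end{lemma}

\begin{proof}
Suppose not. The product then vanishes for every $h$ such that $H$ is smooth and minus-ordinary, since it varies regularly on that open set. Let $f=z_1\cdots z_r$ with the $z_i$ generic, and let $f'$ be a general form of degree $re$. Let $\cY\subset W_g\times\Delta$ be defined by $f=tf'$, with $G=\{f'=0\}$. All strata are minus-ordinary. Hence so is $Y_\eta$, and the product vanishes for $H=Y_\eta$.

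Now let $\tilde u$ be a cocycle for the lift of $u$ relative to $Y_0=\sum D_i$. On $\cY$ we have $\tilde u/t=f'\tilde u/f$. Its image in $\Omega^a_{\log}$ is a cocycle of $d(\Omega^{a-1}_{\log}(-G))$, so it equals $\delta c$ by Lemma \ref{degen}. Lift $c$ to a cochain $\tilde c$ of $\Omega^a_{W_g}(\log Y_0)(-G)|_\cY$. Then
\begin{equation}\label{beta}
f'\tilde u/f-\delta\tilde c=\dlog(f/f')\wedge\beta,
\end{equation}
where $\beta$ is a cocycle of $\Omega^{a-1}_{\log}(-G)$. The cochain $t\tilde c$ has no poles, and $d(f-tf')=tf'\dlog(f/f')$ along $\cY$. So on the generic fibre, $\beta/f'$ represents the image under $j$ of the lift of $u$ relative to $Y_\eta$. Construct $\beta'$ from $v$ in the same way.

Let $z$ be any form of degree $e$, and evaluate the product on $\gamma=zf'f/z_1$. The integrand
\[ \frac{zf}{z_1f'}\;\beta\cup\beta' \]
is a cocycle of the relative dualizing sheaf $\Omega_{\log}^{n-1}(-G)$. Its trace vanishes on $Y_\eta$, and therefore on $Y_0$. Because of the factor $f/z_1$, the trace on $Y_0$ is an integral over $D_1$. Taking the residue of \eqref{beta} along $D_1$ shows that $\beta|_{D_1}$ is cohomologous to $f'\Res_{D_1}(\tilde u/f)$, and similarly for $\beta'$. The trace on $Y_0$ is thus $\langle u,v\rangle_{\{1\}}(zf')$. The forms $zf'$ span all forms of degree $(r+1)e$, so this contradicts Proposition \ref{product}.
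\end{proof}

\begin{proposition}\label{drop}
For $l,l'\geq e$ we have $\delta^a(l+l')\leq\delta^a(l)$. If $\delta^a(l)>0$ and $l'=re$, the inequality is strict.
\end{proposition}

\begin{proof}
Let $g,g_2$ be general forms of degrees $2l,2l'$. Let $W''$ be the smooth cover $y_1^2=g$, $y_2^2=g_2$ of $W$. Let $\delta''$ be the dimension of the part of $H^{n-a+1}(W'',B^a)$ on which both involutions act by $-1$. We compare $\delta''$ first with $\delta^a(l)$ and then with $\delta^a(l+l')$.

Let $h,\gamma$ be general forms of degrees $l',2l'$. In the total space ${\mathbb L}$ of $\cO(l')$ over $W_g$, with fibre coordinate $y_2$, put $f=(y_2-h)(y_2+h)$. Let $\cY$ be the family $f=t\gamma$, with $G=\{\gamma=0\}$ and the involution coming from $W_g$. The special fibre consists of two copies $D_1,D_2$ of $W_g$ meeting along $H=\{h=0\}$, and the lower strata are minus-ordinary. The generic fibre is $W''$ for $g_2=h^2+t\gamma$. Its minus part is the sum of the minus part of $W_g$ and the part on which both involutions act by $-1$. Hence the $k[t]_{(t)}$-module
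\[ M=H^{n-a+1}(\cY,B^a_{\log})^- \]
has rank at least $\delta^a(l)+\delta''$. By Lemma \ref{degen}, $\dim M/tM\leq2\delta^a(l)$. Thus $\delta''\leq\delta^a(l)$, with strict inequality if $M$ has nonzero torsion.

Suppose that $\delta^a(l)>0$ and $l'=re$. By Corollary \ref{defect} there are nonzero classes $u,v$ as in Lemma \ref{smooth}. Place $\tilde u$ on $D_1$, and consider
\[ \partial\tilde u\in H^{n-a+1}({\mathbb L},B^a_{{\mathbb L},D_1+D_2}). \]
The map $\phi(\omega)=\gamma\omega/f$ sends $B^a_{{\mathbb L},D_1+D_2}$ to $B^a_{\log}$, and $t\phi$ is restriction to $\cY$. Restriction factors through $B^a_{\mathbb L}$, in whose cohomology $\partial\tilde u$ is zero. So $\phi(\partial\tilde u)$ is a torsion element of $M$. We show that it is nonzero.

For $\omega=d(f\psi)$ we have the identity $\gamma\omega/f=\dlog(f/\gamma)\wedge\gamma\psi+d(\gamma\psi)$ on ${\mathbb L}$. It follows that $\phi(\omega)|_{D_2}=d\Res_{D_2}(\gamma\omega/f)$. Therefore $\phi(\partial\tilde u)|_{D_2}=d\theta$, where
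\[ \theta=\Res_{D_2}(\gamma\,\partial\tilde u/f)\in H^{n-a+1}(D_2,\Omega^{a-1}(\log H)). \]
Applying $\omega\mapsto\Res_{D_2}(\gamma\omega/f)$ to \eqref{pair} shows that, up to a nonzero constant, $\theta$ is the image of $\gamma\,j\tilde u$ under the connecting map of
\[ 0\to\Omega_{D_2}^{a-1}(\log H)\to\Omega_{D_2}^{a-1}(H)\to\Omega_H^{a-1}(H)\to0. \]
Place $v$ on $D_2$ and lift it relative to $H+G$. The formula \eqref{duality} pairs exact forms with logarithmic poles along $H+G$ with $B^b_{D_2,H+G}$. The pairing of $d\theta$ with $\tilde v$ is $\int_{D_2}\theta\cup\tilde v$. By the residue theorem this is a nonzero multiple of $[j\tilde u,j\tilde v]_H(\gamma)$, which is nonzero by Lemma \ref{smooth}. So $M$ has nonzero torsion.

It remains to prove that $\delta^a(l+l')\leq\delta''$. Let $g_3$ be a general form of degree $2(l+l')$, and consider the family of double covers of $W$
\[ y^2=gg_2-t^2g_3. \]
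Its total space is singular along $Z=\{y=g=g_2=t=0\}$. Blowing up $Z$ gives a family as in Lemma \ref{degen}, with $G=\emptyset$ and special fibre $\tilde W\cup Q$. Here $\tilde W$ is the blow-up of $y^2=gg_2$ along $Z$, and $Q$ is the bundle of quadric surfaces over $Z$ with equation $gg_2=y^2+g_3t^2$ in the homogeneous coordinates $(g:g_2:y:t)$.

The intersection $\tilde W\cap Q$ is a ${\mathbb P}^1$-bundle over $Z$, and the involution acts trivially on $Z$. So it is minus-ordinary. Project $Q$ from the section $(0:1:0:0)$. This identifies the blow-up of $Q$ along that section with the blow-up of a ${\mathbb P}^2$-bundle over $Z$ along $\{g=y^2+g_3t^2=0\}\cong Z_{-g_3}$. The latter centre is minus-ordinary by induction, so $Q$ is minus-ordinary.

Finally, $\tilde W$ is the quotient of the blow-up of $W''$ along $y_1=y_2=0$ by the product of the two involutions. The centre of this blow-up is fixed pointwise by both involutions. Hence $\dim H^{n-a+1}(\tilde W,B^a)^-=\delta''$. Lemma \ref{degen} and semicontinuity now give $\delta^a(l+l')\leq\delta''$.
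\end{proof}

We can now prove Theorem \ref{uniform}. By the second assertion of Proposition \ref{drop}, $\delta^a(l)=0$ for some $l$. By the first, $\delta^a(l)=0$ for all large $l$. So by Corollary \ref{defect}, $W_g$ is minus-ordinary for $l$ large and $g$ general. This proves the theorem for each fixed multidegree with entries $\geq e$.

Choose $l_0\geq e$ which works for the finitely many multidegrees with entries in $\{e,e+1\}$, and fix $l\geq l_0$. Suppose that the conclusion holds for two multidegrees with entries $\geq e$ which agree except in one place, where they have the entries $d_1$ and $d_2$. Replace the equation in that place by $f_1f_2=tf_3$, with $f_1,f_2,f_3$ general of degrees $d_1,d_2,d_1+d_2$. The lower strata of this family are minus-ordinary by induction, so Lemma \ref{degen} gives the conclusion for the entry $d_1+d_2$. Every integer $\geq e^2$ is a sum of copies of $e$ and $e+1$. We may therefore take $e_n=\max\{e^2,l_0\}$. \qed

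\section{Zeta functions}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $U_l$ be the set of $g$ for which $X_g$ is smooth and minus-ordinary. It is open and defined over ${\mathbb F}_q$. By Theorem \ref{uniform} with $Z=X$, it is nonempty for large $l$. Let $g\in U_l({\mathbb F}_{q'})$. The fibre of $X_g$ over a point $x$ has $1+\chi_s(g(x))$ rational points, so
\begin{equation}
L(g,t)=\frac{Z(X_g,t)}{Z(X,t)}=\prod_m\det\big(1-t\,{\rm Frob}_{q'}\mid H^m_{\rm cris}(X_g)^-\otimes{\mathbb Q}\big)^{(-1)^{m+1}}.
\end{equation}
The minus part of the direct image of $\Omega^i_{X_g}$ is $\Omega_X^i(\log S)\otimes\cO(-l)$ (\cite[Lemma~3.16]{EV}). By Corollary \ref{defect}, the minus part of Hodge cohomology is concentrated in total degree $n$, and its dimensions are the numbers \eqref{hodge}. Hence the minus part of the Hodge spectral sequence degenerates, and the minus part of crystalline cohomology is a free module of rank $\sum h^i$ in degree $n$.

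Under these conditions, the vanishing of all $H^j(B^a)$ is equivalent to the equality of the Newton and Hodge polygons (\cite[Proposition~7.3]{BK}; see also \cite[IV.4.13]{IR}). The proof of this equivalence uses only functorial exact sequences of sheaves. Since $p$ is odd, it applies separately to the minus part. So the slope $i$ occurs with multiplicity $h^i$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{sections}$]
Let $f,g$ be general forms of degrees $d,2d$. In the total space of $\cO_X(d)$, consider the family
\[ y^2=g,\qquad ty=f. \]
It is proper, and smooth near $t=0$. For $t\neq0$ the fibre is the hypersurface section $f^2=t^2g$ of degree $2d$. For $t=0$ it is $(Y_d)_g$. The invariant part of $H^j((Y_d)_g,B^a)$ is $H^j(Y_d,B^a)$, and the minus part is zero by Theorem \ref{uniform}. By semicontinuity, $\dim H^j(Y_{2d},B^a)\leq\dim H^j(Y_d,B^a)$. The corollary follows by iteration.
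\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} A. Adolphson and S. Sperber. Exponential sums and Newton polyhedra: cohomology and estimates. Ann.\ of Math.\ (2) {\bf 130} (1989), 367--406.

\bibitem{AS2} A. Adolphson and S. Sperber. $p$-adic estimates for multiplicative character sums. arXiv:1103.5513.

\bibitem{AS3} A. Adolphson and S. Sperber. Distinguished-root formulas for generalized Calabi-Yau hypersurfaces. arXiv preprint, February 2016.

\bibitem{Ax} J. Ax. Zeroes of polynomials over finite fields. Amer.\ J. Math.\ {\bf 86} (1964), 255--261.

\bibitem{Bl} R. Blache. Generic ordinarity for abelian coverings of the projective line. arXiv:2607.21033.

\bibitem{BK} S. Bloch and K. Kato. $p$-adic \'etale cohomology. Publ.\ Math.\ IH\'ES {\bf 63} (1986), 107--152.

\bibitem{Bo} I. Bouw. The $p$-rank of ramified covers of curves. Compositio Math.\ {\bf 126} (2001), 295--322.

\bibitem{De} P. Deligne. \'Equations diff\'erentielles \`a points singuliers r\'eguliers. Lecture Notes in Math.\ {\bf 163}, Springer, 1970.

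\bibitem{EV} H. Esnault and E. Viehweg. Lectures on vanishing theorems. DMV Seminar {\bf 20}, Birkh\"auser, 1992.

\bibitem{Fa} J. Fay. Theta functions on Riemann surfaces. Lecture Notes in Math.\ {\bf 352}, Springer, 1973.

\bibitem{Il} L. Illusie. Ordinarit\'e des intersections compl\`etes g\'en\'erales. The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 375--405.

\bibitem{IR} L. Illusie and M. Raynaud. Les suites spectrales associ\'ees au complexe de de Rham-Witt. Publ.\ Math.\ IH\'ES {\bf 57} (1983), 73--212.

\bibitem{Ka} K. Kato. Logarithmic structures of Fontaine-Illusie. Algebraic analysis, geometry, and number theory, Johns Hopkins Univ.\ Press, 1989, 191--224.

\bibitem{KU} J. Kramer-Miller and J. Upton. Newton polygons of sums on curves I: local-to-global theorems. arXiv:2110.08656.

\bibitem{Ma} B. Mazur. Frobenius and the Hodge filtration (estimates). Ann.\ of Math.\ (2) {\bf 98} (1973), 58--95.

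\bibitem{Mi} J. S. Milne. Duality in the flat cohomology of a surface. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 9} (1976), 171--201.

\bibitem{No} M. Nori. Algebraic cycles and Hodge theoretic connectivity. Invent.\ Math.\ {\bf 111} (1993), 349--373.

\bibitem{Og} A. Ogus. On the Hasse locus of a Calabi-Yau family. Math.\ Res.\ Lett.\ {\bf 8} (2001), 35--41.

\bibitem{OP} E. Ozman and R. Pries. Ordinary and almost ordinary Prym varieties. arXiv:1502.05959.

\bibitem{Ra} M. Raynaud. Sections des fibr\'es vectoriels sur une courbe. Bull.\ Soc.\ Math.\ France {\bf 110} (1982), 103--125.

\bibitem{Wa} D. Wan. Newton polygons of zeta functions and $L$ functions. Ann.\ of Math.\ (2) {\bf 137} (1993), 249--293.

\end{thebibliography}

\end{document}
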